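# Birkhoff standard forms of small Poincaré rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear differential system with a singularity of Poincaré rank at most $r$, where $r\ge2$, will be shown to be meromorphically equivalent to a Birkhoff standard form of Poincaré rank at most $\lceil 19r/11\rceil+3$. The bound is independent of the size of the system, and no hypothesis is made on the monodromy or the formal type. The main step is an inequality relating two cyclic vectors of an irreducible connection, which is used to choose the exponents at the Fuchsian singularity.

## 1. Introduction

Write $\theta=z\,d/dz$ and consider a system of $n$ equations
$$\theta y=A(z)\,y, \tag{1}$$
where $A$ is meromorphic at $\infty$ with a pole of order at most $r$. One says that (1) has *Poincaré rank* at most $r$. In 1913 Birkhoff [2] asked for a gauge transformation putting (1) in the *standard form*
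$$\theta y=(B_0+B_1z+\cdots+B_Rz^R)\,y \tag{2}$$
with $R=r$. Geometrically, (2) is a connection on the trivial bundle over the Riemann sphere whose only other singularity is a simple pole at $0$.

Holomorphic transformations do not suffice, as Gantmacher and Masani observed (see [8]), so one allows transformations that are meromorphic at $\infty$. Then $R=r$ is known to be possible in the following cases:

- the leading coefficient of $A$ has distinct eigenvalues (Turrittin [12]);
- $n\le3$ (Jurkat–Lutz–Peyerimhoff [7], Balser [1]);
- the system is irreducible (Bolibruch [3]).

For an arbitrary system, the best published estimate that we know of is $R\le nr$, due to Gontsov and Vyugin ([5], §3). The aim of this article is to replace the factor $n$ by an absolute constant, and to make this constant small.

**Theorem 1.** *Let $r\ge2$. Every system (1) of Poincaré rank at most $r$ is meromorphically equivalent to a standard form (2) with*
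$$R\le\left\lceil\frac{19r}{11}\right\rceil+3 .$$

This falls short of a complete solution of the reduction problem: the least constant that can replace $19/11$ is not determined here.

The proof goes as follows. The system extends to a connection on $\mathbb C^*$, and one has to choose lattices at $0$ and $\infty$ so that the resulting bundle is trivial. Raising the Poincaré rank by $\rho$ allows one to remove any splitting type dominated by $(\rho(n-1),\dots,\rho,0)$ (§3). The task is thus to find a logarithmic lattice at $0$ for which the splitting type is dominated in this way.

The exponents of this lattice cannot be spread far apart, since the lattices of the different irreducible constituents have to be glued together. If $\rho>r/2$, then any obstruction comes from a cyclic vector (§4). Comparing the obstructions for two nearby lattices produces a stronger obstruction, and this one is incompatible with any obstruction at a suitable third lattice (§5).

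Several ingredients are adapted from elsewhere.

- The approach by modifications of bundles, with degree estimates coming from irreducibility, is that of Bolibruch [3, 4].
- The flags in §4 are generically opers, and the concavity used there is the usual Plücker inequality (cf. [6]).
- Proposition 3 is an analogue of Rosenbrock's theorem in control theory [10]. Its proof ends with a Toeplitz determinant of the kind familiar from tau functions [11].
- Lemma 6 is a differential version of the block structure of a Padé table.

**Note:** Notation and elementary facts about pairs of lattices are collected in the appendix.

## 2. Connections and lattices

Put $\mathcal O_0=\mathbb C[[z]]$ and $\mathcal O_\infty=\mathbb C[[1/z]]$, with fraction fields $K_0$ and $K_\infty$. A *connection* will mean a free $\mathbb C[z,z^{-1}]$-module $M$ of finite rank, with an action of $\theta$ satisfying the Leibniz rule, which is regular singular at $0$. We use the following classical theorem of Birkhoff ([2], and [9] §12.1):

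> Every differential module over the field of meromorphic germs at $\infty$ is obtained from a connection by extension of scalars.

A lattice $L\subset M\otimes K_0$ and a lattice $\Lambda\subset M\otimes K_\infty$ determine a vector bundle $E(L,\Lambda)$ on $\mathbb P^1$. We say that $L$ is *logarithmic* if $\theta L\subset L$, and that $\Lambda$ has *Poincaré rank* $\le R$ if $\theta\Lambda\subset z^R\Lambda$. If both conditions hold and $E(L,\Lambda)$ is trivial, then a basis of global sections gives a standard form (2). So this is what we have to arrange.

### 2.1. Degrees

Take the matrix of $\theta$ in a basis of a lattice, and let $c$ be the real part of the constant term of its trace. Put $\deg\Lambda=c$ at $\infty$ and $\deg L=-c$ at $0$. These numbers are independent of the basis and additive in exact sequences. Each increases by one when the lattice is enlarged by length one. A basis of $M$ itself gives the trivial bundle and the same $c$ at both points, so
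$$\deg E(L,\Lambda)=\deg L+\deg\Lambda .$$
The *slope* of a lattice or of a bundle is its degree divided by its rank.

Given two lists of integers with the same length and the same sum, write $\lambda\preceq w$ if, for every $k$, the sum of the $k$ largest entries of $\lambda$ is at most that of $w$. This relation is preserved by concatenation of lists. The splitting type of an extension of bundles is $\preceq$ that of the corresponding direct sum.

### 2.2. Logarithmic lattices

One has $M\otimes K_0=K_0\otimes V$, where $\theta$ preserves the complex vector space $V$ and its eigenvalues on $V$ have real parts in $[0,1)$. The functor $M\mapsto V$ is exact. The *Deligne lattice* $\mathcal O_0\otimes V$ has slope in $(-1,0]$.

The spaces $z^{-j}V$ have disjoint spectra. Consequently the logarithmic lattices are exactly the lattices
$$L=\sum_j\mathcal O_0\,z^{-j}V_j ,$$
where $(V_j)$ is a decreasing filtration by $\theta$-invariant subspaces, running from $V$ to $0$. The *exponents* $d_1\ge d_2\ge\cdots$ of $L$ are defined by $\dim V_j=\#\{i:d_i\ge j\}$. We write $\bar d$ for their mean. Sums and intersections of logarithmic lattices are logarithmic, as are their multiples by powers of $z$.

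## 3. Lattices at infinity

Let $M$ have rank $n$ and admit a lattice of Poincaré rank $\le r$ at $\infty$. Write
$$t=1/z,\qquad \mathcal O=\mathcal O_\infty,\qquad u=z^{-r}\theta .$$
If $\Lambda$ has Poincaré rank $\le r$, then $u$ induces a linear map $\bar u$ of $\Lambda/t\Lambda$. Call $\Lambda$ *cyclic* if $\bar u$ has a cyclic vector.

**Lemma 2.** *Suppose $M$ is filtered by subconnections, with successive quotients $N_s$, and choose real numbers $\sigma_s\in[0,r-1]$. Then $M$ has a cyclic lattice of Poincaré rank $\le r$ which induces on each $N_s$ a lattice of slope in $(\sigma_s-1,\sigma_s]$.*

*Proof.* Refine the filtration over $K_\infty$ to a composition series. Each factor has a $u$-stable lattice. So the $\mathcal O$-span of all the iterates under $u$ of a nonzero vector of the factor is a $u$-stable lattice, and it is cyclic. Multiply it by a power of $z$ to put its slope in the required interval. All these slopes then lie in $(-1,r-1]$.

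We glue these lattices by induction. Let $C$ be the first step of the series and $Q$ the quotient by it, with cyclic lattices $\Lambda_C$ and $\Lambda_Q$ already chosen. Put $\mathcal H=\operatorname{Hom}(\Lambda_Q,\Lambda_C)$. We claim that
$$\theta\operatorname{Hom}(Q,C)+z^{r-1}\mathcal H=\operatorname{Hom}(Q,C). \tag{3}$$

Pair $\operatorname{Hom}(Q,C)$ with $\operatorname{Hom}(C,Q)$ by the constant term of the trace. A nonzero functional vanishing on the left side of (3) is then a nonzero horizontal map $\psi:C\to Q$ with $\psi\Lambda_C\subset z^{-r}\Lambda_Q$. Since $C$ is irreducible, $\psi$ induces an isomorphism onto a factor $C'$ of the series of $Q$, taking $\Lambda_C$ into $z^{-r}\Lambda_{C'}$. Hence the slope of $\Lambda_C$ is at most $(r-1)-r=-1$. This is false, so (3) holds.

A linear splitting of the extension gives an off-diagonal block $z^rB$ of $\theta$, and changing the splitting adds an arbitrary element of $\theta\operatorname{Hom}(Q,C)$ to this block. By (3) we may therefore take $B\in\mathcal H$, with any prescribed reduction modulo $t$. Choose this reduction to send the last vector of a cyclic basis of $\Lambda_Q/t\Lambda_Q$ to a cyclic vector of $\Lambda_C/t\Lambda_C$, and the other basis vectors to zero. Then $\Lambda_C\oplus\Lambda_Q$ is $u$-stable and cyclic. ∎

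**Proposition 3.** *Let $\Lambda_0$ be cyclic of Poincaré rank $\le r$, and let $\rho\ge1$ be an integer. Suppose that $E(L,\Lambda_0)$ has splitting type*
$$\lambda\preceq(\rho(n-1),\dots,\rho,0).$$
*Then $E(L,\Lambda)$ is trivial for some $\Lambda$ of Poincaré rank $\le r+\rho$.*

*Proof.* For $v\in\Lambda_0$ with cyclic reduction, put
$$\Lambda=\bigoplus_{j=0}^{n-1}\mathcal O\,t^{\rho j}u^jv .$$
Since $t^{\rho n}u^nv\in t^{\rho n}\Lambda_0\subset\Lambda$, this lattice is stable under $t^\rho u$. So it has Poincaré rank $\le r+\rho$, and $E(L,\Lambda)$ has degree zero.

A splitting of $E(L,\Lambda_0)$ gives a basis $e_i$ of $\Lambda_0$ such that the sections over $\mathbb P^1\setminus\{\infty\}$ form the space
$$H=\operatorname{span}\{t^ke_i:k\le\lambda_i\}.$$
The bundle $E(L,\Lambda)$ is trivial if and only if
$$H\cap t\Lambda=0. \tag{4}$$
Condition (4) is the invertibility of a finite square matrix, so it is an open condition. We will verify it after two degenerations.

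*Step 1.* In the basis $e_i$ write $u=U(t)-t^{r+1}d/dt$. The substitution $t\mapsto\varepsilon t$ preserves $H$ and replaces $u$ by
$$U(\varepsilon t)-\varepsilon^rt^{r+1}d/dt .$$
Letting $\varepsilon\to0$, it is enough to find a polynomial vector $v$ satisfying (4) when $u$ is the constant cyclic matrix $\bar u=U(0)$.

*Step 2.* Let $v_0$ be a cyclic vector of $\bar u$, and let $\alpha_1,\dots,\alpha_n$ be the eigenvalues. Put
$$b_j=(\bar u-\alpha_1)\cdots(\bar u-\alpha_j)v_0,\qquad \Lambda_*=\bigoplus_{j=0}^{n-1}\mathcal O\,t^{\rho j}b_j .$$
If $a$ is a polynomial in two variables with $a(0,\bar u)$ invertible, then $v=a(t,\bar u)v_0$ gives $\Lambda=a(t,\bar u)\Lambda_*$.

The diagonal map $b_j\mapsto\varepsilon^{-j}b_j$ preserves $\Lambda_*$. As $\varepsilon\to0$, it conjugates $\varepsilon\bar u$ towards the nilpotent shift $N:b_j\mapsto b_{j+1}$. It also moves the filtration by the spaces $\operatorname{span}\{e_i:\lambda_i\ge k\}$ towards a coordinate filtration. So we may suppose that
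$$H=\operatorname{span}\{t^kb_j:k\le\ell_j\}$$
for a permutation $\ell$ of $\lambda$. It remains to find $a$ with $a(0,0)=1$ and $H\cap a(t,N)\,t\Lambda_*=0$.

*Step 3.* The projection $t\Lambda_*\to K_\infty^n/H$ has kernel and cokernel spanned by the monomials $t^kb_j$ indexed respectively by
$$\mathcal Q=\{(k,j):\rho j<k\le\ell_j\},\qquad \mathcal P=\{(k,j):\ell_j<k\le\rho j\}.$$
Take $a=1+\varepsilon\sum c_{il}t^iN^l$, a finite sum over $i\ge0$ and $l\ge1$. For small $\varepsilon\neq0$ it suffices that the first-order map from kernel to cokernel be invertible. Its matrix is
$$\big(c_{k'-k,\;j'-j}\big),\qquad (k,j)\in\mathcal Q,\quad (k',j')\in\mathcal P .$$
The entry is zero if $k'<k$. If $k'\ge k$ then $\rho j<k\le k'\le\rho j'$, so $j'>j$ and the entry is one of the variables.

The dominance hypothesis says that $|\mathcal Q|=|\mathcal P|$ and that, for every $k_0$, the set $\mathcal Q$ has no more elements with $k\ge k_0$ than $\mathcal P$ does. Order both sets by $\kappa(k,j)=2nk+j$. The monotone bijection $\mathcal Q\to\mathcal P$ then uses only nonzero entries. It is also the unique bijection minimizing $\sum(\kappa(p)-\kappa(q))^2$, and this sum can be read off from the corresponding monomial in the $c_{il}$. Hence its monomial does not cancel, and the determinant is not identically zero. ∎

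**Example.** Consider the irreducible connection generated by $f$ with $\theta^mf=z^{rm-1}f$. Use the Deligne lattice at $0$ and the basis $z^{-rj}\theta^jf$ at $\infty$. The splitting type is $(0,-r,\dots,-(m-1)r)$, so after a twist Proposition 3 applies only with $\rho\ge r$. To get a smaller $\rho$ one has to move the lattice at $0$.

## 4. Cyclic vectors

In this section and the next, $M$ is an *irreducible* connection of rank $m\ge2$, and we fix a lattice $\Lambda$ of Poincaré rank $\le r$. We view $M$ as a vector space over $F=\mathbb C(z)$. Put
$$h=\lfloor m/2\rfloor,\qquad h'=m-h .$$
For a logarithmic lattice $L$ and a subspace $W$ of dimension $k$, define
$$D_L(W)=\deg(E\cap W)-\frac km\deg E,\qquad E=E(L,\Lambda).$$

Every nonzero $f\in M$ is a cyclic vector, so it determines a complete flag
$$W_k(f)=\operatorname{span}(f,\theta f,\dots,\theta^{k-1}f).$$
It also determines a logarithmic lattice $L_f=\sum_j\mathcal O_0\theta^jf$. By Nakayama's lemma, $L_f$ has basis $f,\dots,\theta^{m-1}f$. Define
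$$P_f(k;L)=\frac{r\,k(m-k)}2-D_L(W_k(f)),\qquad S_f(L)=P_f(h;L)+P_f(h';L).$$
Small values of $S_f(L)$ mean that the flag of $f$ is strongly destabilizing.

### 4.1. One cyclic vector

**Lemma 4.** *(a) The function $k\mapsto P_f(k;L)$ is concave and vanishes at $0$ and $m$.*

*(b) One has $P_f(k;L)=P_f(k;L_f)+T_k(L,L_f)$. Hence*
$$S_f(L)=S_f(L_f)+\min_{c\in\mathbb Z}|L,z^cL_f| .$$

*Proof.* (a) Let $\mathcal L_k$ be the graded line bundles of the flag. The operator $\theta$ induces nonzero maps $\mathcal L_k\to\mathcal L_{k+1}(r)$ for $1\le k<m$. So $\deg\mathcal L_k\le\deg\mathcal L_{k+1}+r$, which is the asserted concavity.

(b) Choose a basis $e_i$ of $L_f$ such that the $z^{\delta_i}e_i$ form a basis of $L$, where $\delta=\delta(L,L_f)$. The images of the lattices $L_f\cap z^{-j}L$ in $L_f/zL_f$ are $\theta$-invariant. So we may choose the basis such that $e_{k+1},\dots,e_m$ span an invariant subspace modulo $z$.

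The image of $f$ is cyclic in the quotient by this subspace. Therefore the coefficient of $e_1\wedge\dots\wedge e_k$ in $f\wedge\dots\wedge\theta^{k-1}f$ is a unit. It follows that
$$[L_f:L]_{W_k(f)}=\delta_1+\dots+\delta_k ,$$
which gives the first formula. The second follows from (10). ∎

**Lemma 5.** *Let $r/2<\rho_0<r$. Suppose that $D_L(W)>\rho_0k(m-k)/2$ for some subspace $W$ of some dimension $k$. Then there is $f\ne0$ with*
$$S_f(L)<(r-\rho_0)\,mh .$$

*Proof.* Choose $W$, of any dimension $k$, maximizing $D_L(W)-\rho_0k(m-k)/2$. It is proper and nonzero. The subspaces
$$W^+=W+\theta W,\qquad W^-=\{w\in W:\theta w\in W\}$$
have dimensions $k\pm\gamma$, where $\gamma\ge1$ by irreducibility. The operator $\theta$ induces an injective map of bundles of rank $\gamma$,
$$\frac{E\cap W}{E\cap W^-}\longrightarrow\frac{E\cap W^+}{E\cap W}\,(r).$$
Together with the maximality of $W$, this gives
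$$\rho_0\gamma^2\le2D_L(W)-D_L(W^-)-D_L(W^+)\le r\gamma .$$
Thus $\gamma=1$.

Any proper nonzero subspace with $\gamma=1$ has the form $W_k(f)$. This is clear for $k=1$. For $k>1$ one has $W=W^-+\theta W^-$, so the claim follows by induction applied to $W^-$.

Put $\eta=r-\rho_0$. We now have $P_f(k;L)<\eta k(m-k)/2$. If $k\le h$, concavity gives
$$P_f(j;L)\le\frac jk\,P_f(k;L)<\frac{\eta j(m-1)}2\qquad\text{for } j=h,h' .$$
If $k\ge h'$, the same bound holds with $m-j$ in place of $j$ on the right. In both cases $S_f(L)<\eta m(m-1)/2\le\eta mh$. ∎

### 4.2. Two cyclic vectors

The next lemma says that if two flags are both strongly destabilizing, then their lattices agree, up to scaling, in most directions.

**Lemma 6.** *For nonzero $f,g\in M$ there is an integer $e=e(f,g)$, with $0\le e\le h$, having the following properties.*

*(a) $S_f(X)+S_g(X)\ge rme$ for every logarithmic lattice $X$.*

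*(b) For some integer $c$, at most $e$ entries of $\delta(L_g,L_f)$ are greater than $c$, and at most $e$ are less than $c$.*

*Proof.* Call $k$ *transverse* if $W_k(f)\oplus W_{m-k}(g)=M$. The values $0$ and $m$ are transverse. Let $x$ be the largest transverse value $\le h$, and let $m-y$ be the smallest transverse value $\ge h'$. Put $e=\max(x,y)$.

(a) If $k$ is transverse, then $D_X(W_k(f))+D_X(W_{m-k}(g))\le0$. Equivalently,
$$P_f(k;X)+P_g(m-k;X)\ge rk(m-k).$$
The left side is concave in $k$. Interpolating between $x$ and $m-y$ shows that it is at least $r\big(x(m-y)+k(y-x)\big)$ on that interval. Add the values at $h$ and $h'$. Since $x,y\le m/2$, we get
$$S_f(X)+S_g(X)\ge r\big(m(x+y)-2xy\big)\ge rme .$$

(b) If $e=h$, take $c$ to be a median entry. Suppose now that $e<h$. Then $x+1$ is not transverse, so there is a nonzero vector
$$w=Qf=Q'g,$$
where $Q,Q'\in F[\theta]$ have orders at most $x$ and $m-x-2$ respectively. Since $x$ is transverse, $Q$ has order exactly $x$. Let $y'$ be the order of $Q'$. The vector $w$ shows that no $k$ with $x<k<m-y'$ is transverse.

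We claim that $m-y'$ is transverse. Otherwise there is a nonzero vector $w_1=Q_1f=Q_1'g$ with $\operatorname{ord}Q_1<m-y'$ and $y_1=\operatorname{ord}Q_1'<y'$. Counting dimensions gives nonzero operators $B$ and $B_1$, of orders at most $y_1$ and $y'$, such that $BQ'=B_1Q_1'$.

Then $BQ-B_1Q_1$ kills $f$ and has order less than $m$, so it is zero. Comparing orders in the two identities gives
$$\operatorname{ord}Q_1=x+y_1-y'<x .$$
Thus $w_1\in W_x(f)\cap W_{m-x}(g)=0$, a contradiction. This proves the claim, and hence $y'=y$.

Let $G$ be the $K_0$-span of the vectors $\theta^jw$ with $j<m-e$. It has codimension $e$. Write $Q=z^aQ_0$, where $Q_0\in\mathcal O_0[\theta]$ has nonzero reduction $\bar Q_0\in\mathbb C[\theta]$. The polynomials $(\theta+a)^j\bar Q_0$, for $j<m-e$, have distinct degrees less than $m$. So the vectors $z^{-a}\theta^jw$ lie in $L_f$ and are independent modulo $z$. They therefore form a basis of $L_f\cap G$.

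The same argument applies to $g$. Hence $L_f\cap G=z^{-c}(L_g\cap G)$ for some $c$. If more than $e$ entries of $\delta(L_g,L_f)$ were greater than $c$, the span of the corresponding basis vectors would meet $G$, contradicting this equality. The same holds for the entries less than $c$. ∎

## 5. Lattices at zero

### 5.1. Comparing two lattices

We write $(\Delta^h,0^{h'})$ for the list with $h$ entries equal to $\Delta$ and $h'$ entries equal to $0$.

**Lemma 7.** *Let $L\subset L'$ be logarithmic lattices with $\delta(L,L')=(\Delta^h,0^{h'})$. Let $f,g\ne0$, and put $e=e(f,g)$.*

*(a) One has*
$$S_f(L)+S_g(L')\ge\Delta h+(rm-2\Delta)e .$$

*(b) There are an integer $c\in[0,\Delta]$ and logarithmic lattices $X,Y$, both lying between $L\cap z^cL'$ and $L+z^cL'$, such that*
$$S_f(X)+S_g(Y)\le S_f(L)+S_g(L')-\Delta(h-e).$$

*Proof.* (a) Let $k\in\{h,h'\}$. Take a basis adapted to $L_g$ and $L_f$, and let $c$ be as in Lemma 6(b). Let $U_>$ and $U_\ge$ be the spans of the basis vectors whose entries are $>c$ and $\ge c$ respectively. Then $\dim U_>\le e$ and $\operatorname{codim}U_\ge\le e$. Every $k$-dimensional subspace $U$ between them satisfies
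$$\langle L_f:L_g\rangle_U=T_k(L_g,L_f).$$

There is a subspace $Z$ of dimension $h$ on which $L'$ equals $z^{-\Delta}L$. We have $\dim(Z\cap U_\ge)\ge h-e$ and $k-\dim U_>\ge h-e$. So $U$ can be chosen with $\dim(U\cap Z)\ge h-e$. Since $L\subset L'$, this gives
$$\langle L':L\rangle_U\ge\Delta(h-e)-\Delta hk/m .$$
By (9),
$$T_k(L,L_f)+T_{m-k}(L',L_g)\ \ge\ \langle L_f:L\rangle_U+\langle L':L_g\rangle_U\ =\ T_k(L_g,L_f)+\langle L':L\rangle_U .$$
Lemma 4(b) turns this into
$$P_f(k;L)+P_g(m-k;L')\ge P_f(k;L_g)+P_g(m-k;L_g)+\Delta(h-e)-\Delta hk/m .$$
Add the inequalities for $k=h$ and $k=h'$, and apply Lemma 6(a) with $X=L_g$.

(b) Multiply $L_f$ and $L_g$ by powers of $z$ to obtain lattices $A$ and $C$ for which $|A,L|$ and $|C,L'|$ are minimal. By Lemma 6(b) there is an integer $c_0$ such that at most $e$ entries of $\delta(A,C)$ lie on each side of $c_0$. Let $c$ be the point of $[0,\Delta]$ nearest to $c_0$, and put
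$$B=z^cC,\qquad L_1=z^cL',\qquad L_-=L\cap L_1,\qquad L_+=L+L_1 .$$
Then $L_+/L\cong(\mathcal O_0/z^{\Delta-c})^h$ and $L/L_-\cong(\mathcal O_0/z^c)^{h'}$. The choice of $c$ has two consequences:

- if $c<\Delta$, then $B/(A\cap B)$ needs at most $e$ generators;
- if $c>0$, then $A/(A\cap B)$ needs at most $e$ generators.

Define
$$X=(A+L_-)\cap L_+,\qquad Y=(B+L_-)\cap L_+ .$$
These lattices are logarithmic. By (11) and Lemma 4(b),
$$S_f(X)+S_g(Y)\le S_f(L)+S_g(L')-|X,L|-|Y,L_1| .$$

Write $\ell$ for length. We have
$$|X,L|=\ell\Big(\frac{X+L}{L}\Big)+\ell\Big(\frac{L}{X\cap L}\Big),\qquad
|Y,L_1|\ge\ell\Big(\frac{L_+}{Y+L}\Big)+\ell\Big(\frac{Y\cap L}{L_-}\Big).$$
For the inequality, note that the first module on its right is a quotient of $L_1/(Y\cap L_1)$, and the second embeds in $Y/(Y\cap L_1)$. Adding,
$$|X,L|+|Y,L_1|\ge(\Delta-c)h+ch'-\ell\Big(\frac{X+Y+L}{X+L}\Big)-\ell\Big(\frac{X\cap L}{X\cap Y\cap L}\Big).$$

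The first module here is a subquotient of $B/(A\cap B)$ and is killed by $z^{\Delta-c}$. So its length is at most $e(\Delta-c)$. The second is a subquotient of $A/(A\cap B)$ and is killed by $z^c$, so its length is at most $ec$. The right side is therefore at least $\Delta(h-e)$. ∎

### 5.2. Choosing the exponents

Put
$$\rho_1=\frac{8r}{11},\qquad \rho_0=\rho_1+\frac15 .$$

**Proposition 8.** *Let $M$ be irreducible of rank $m\ge1$, with a lattice $\Lambda$ of Poincaré rank $\le r$, where $r\ge2$. Then there is a logarithmic lattice $L$ whose exponents satisfy*
$$-\rho_1h\le d_i-\bar d\le\rho_1h'\qquad\text{for all } i, \tag{5}$$
*and such that*
$$D_L(W)\le\rho_0\,k(m-k)/2\qquad\text{for all $W$, where } k=\dim W. \tag{6}$$

*Proof.* For $m=1$ take the Deligne lattice. Suppose that $m\ge2$ and that the statement fails. Put
$$\eta=r-\rho_0=\frac{3r}{11}-\frac15 .$$
By Lemma 5, every logarithmic lattice $L$ satisfying (5) then has a vector $f$ with $S_f(L)<\eta mh$.

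Choose a $\theta$-invariant subspace $V'\subset V$ of dimension $h$. For an integer $J\ge0$, let $L^{(J)}$ be the logarithmic lattice whose filtration equals $V$ for $j\le0$, equals $V'$ for $0<j\le J$, and is zero for $j>J$. It satisfies (5) whenever $J\le\rho_1m$. Put
$$\Delta=\lfloor rm/2\rfloor,\qquad \tau=\lfloor5rm/22\rfloor ,$$
so that $\Delta+\tau\le\rho_1m$.

*First comparison.* Choose $f$ for $L^{(\Delta)}$ and $g$ for $L^{(\Delta+\tau)}$ as above, and let $e=e(f,g)$. Lemma 7(a) gives
$$2\eta mh>\tau h+(rm-2\tau)e .$$
Using $2\eta\le6r/11$ and then $\tau\le5rm/22$, we obtain
$$(rm-2\tau)(h-e)>\Big(\frac{5rm}{11}-\tau\Big)h\ge\frac5{12}(rm-2\tau)h .$$
Thus $h-e>5h/12$. By Lemma 7(b) there are an integer $c\in[0,\tau]$, a vector $f_1\in\{f,g\}$ and a logarithmic lattice $X$ with
$$S_{f_1}(X)<\eta mh-\frac{5\tau h}{24}, \tag{7}$$
where $X$ lies between $L^{(\Delta)}\cap z^cL^{(\Delta+\tau)}$ and $L^{(\Delta)}+z^cL^{(\Delta+\tau)}$.

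*Second comparison.* These two inclusions show that the filtration $(V_j)$ of $X$ satisfies
$$V_j=V\quad(j\le-c),\qquad V_j=V'\quad(0<j\le\Delta),\qquad V_j=0\quad(j>\Delta+\tau-c).$$
Define a new filtration by keeping $V_j$ for $j\le0$ and replacing it by $V_{j+\Delta}$ for $j>0$. The corresponding logarithmic lattice $X'$ satisfies $\delta(X',X)=(\Delta^h,0^{h'})$, and its exponents lie in $[-c,\tau-c]$.

Since $h\ge m/3$, we have $\tau\le\rho_1h$. So $X'$ satisfies (5), and there is $f_2$ with $S_{f_2}(X')<\eta mh$. As $2\Delta\le rm$, Lemma 7(a) gives
$$S_{f_2}(X')+S_{f_1}(X)\ge\Delta h .$$
Combining this with (7),
$$\Delta<2\eta m-\frac{5\tau}{24}.$$
Substitute $\Delta\ge rm/2-1/2$ and $\tau>5rm/22-1$. The result is
$$\frac{rm}{528}+\frac{2m}{5}<\frac{17}{24},$$
which is false for $m\ge2$. ∎

## 6. Proof of the theorem

Let $M$ be the connection attached to (1). Choose a composition series with irreducible quotients $N_1,\dots,N_p$, where $N_1$ is a subconnection. Let $m_s$ be the rank of $N_s$, and put
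$$h_s=\lfloor m_s/2\rfloor,\qquad h_s'=m_s-h_s,\qquad \rho=\lceil\rho_1\rceil+3 .$$
Cut the list $w=(\rho(n-1),\dots,\rho,0)$ into consecutive segments $w^{(s)}$ of lengths $m_s$. Their means $\bar w_s$ satisfy
$$\bar w_s-\bar w_{s+1}=\rho\,(m_s+m_{s+1})/2 .$$

**The lattice at infinity.** Put $\sigma_s=\rho_1(h_s'-h_s)/2$. This equals $0$ or $4r/11$, so it lies in $[0,r-1]$. Let $\Lambda_0$ be the cyclic lattice given by Lemma 2, and let $\Lambda_s$ be the lattice it induces on $N_s$.

**The lattices at zero.** Apply Proposition 8 to each pair $(N_s,\Lambda_s)$, obtaining a lattice $L_s$. The operator induced by $\theta$ on $z^{-1}L_s/L_s$ has invariant subspaces of every dimension. So we may enlarge $L_s$ inside $z^{-1}L_s$, and then multiply it by a power of $z$, to arrange that
$$E_s=E(L_s,\Lambda_s)\quad\text{has degree}\quad m_s\bar w_s .$$

This changes each $d_i-\bar d$ by at most one. It increases $D_L(W)$ by at most $k(m_s-k)/m_s$. Since $\rho\ge\rho_0+1$, inequality (6) now holds with $\rho$ in place of $\rho_0$. In other words, the splitting type of $E_s$ is $\preceq w^{(s)}$.

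**Gluing.** The Deligne lattice of $N_s$ has slope in $(-1,0]$, and $\Lambda_s$ has slope in $(\sigma_s-1,\sigma_s]$. Hence the mean exponent of $L_s$ lies in $[\bar w_s-\sigma_s,\ \bar w_s-\sigma_s+2)$. By (5) and the choice of $\sigma_s$, every exponent $d$ of $L_s$ satisfies
$$\bar w_s-\frac{\rho_1m_s}2-1\ \le\ d\ <\ \bar w_s+\frac{\rho_1m_s}2+3. \tag{8}$$
So the least exponent of $L_s$, minus the greatest exponent of $L_{s+1}$, exceeds
$$(\rho-\rho_1)\frac{m_s+m_{s+1}}2-4\ \ge\ -1 .$$
This difference is an integer, so it is nonnegative.

The filtrations defining the $L_s$ can now be concatenated. Given $j$, let $s$ be the largest index for which the $j$th step of the filtration of $L_s$ is nonzero. The $j$th steps for all smaller indices are then the whole space. Define $V_j$ to be the preimage of this step in the $s$th term of the composition series of $V$. If there is no such $s$, put $V_j=0$. This is a filtration by invariant subspaces, and it defines a logarithmic lattice $L$ of $M$ which induces every $L_s$.

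The bundle $E(L,\Lambda_0)$ is an iterated extension of the $E_s$, so its splitting type is $\preceq w$. Proposition 3 gives a lattice $\Lambda$ of Poincaré rank at most
$$r+\rho=\lceil19r/11\rceil+3$$
for which $E(L,\Lambda)$ is trivial. A basis of its global sections is a basis of $M$. It therefore differs from the original basis of (1) by a convergent meromorphic transformation at $\infty$, and in this basis the system has the form (2). ∎

## Appendix A. Pairs of lattices

Let $X,Y$ be $\mathcal O_0$-lattices in a $K_0$-vector space of dimension $m$.

### A.1. Relative position

There is a basis $e_i$ of $X$ such that the $z^{-\delta_i}e_i$ form a basis of $Y$, with $\delta_1\ge\dots\ge\delta_m$. We write $\delta(X,Y)$ for this list.

For a subspace $U$ of dimension $k$, let $[Y:X]_U$ be the signed length of $Y\cap U$ relative to $X\cap U$. Passing to the $k$th exterior power shows that it is at most $\delta_1+\dots+\delta_k$. This bound is attained by the span of $e_1,\dots,e_k$. Put
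$$\langle Y:X\rangle_U=[Y:X]_U-\frac km\sum_i\delta_i,\qquad T_k(X,Y)=\sum_{i\le k}\delta_i-\frac km\sum_i\delta_i .$$
For any third lattice $Z$ one has $\langle Z:X\rangle_U=\langle Z:Y\rangle_U+\langle Y:X\rangle_U$. Moreover
$$T_k(X,Y)=T_{m-k}(Y,X)=\max_{\dim U=k}\langle Y:X\rangle_U . \tag{9}$$

### A.2. Distance

Put
$$|X,Y|=\ell\Big(\frac{X+Y}{X\cap Y}\Big)=\sum_i|\delta_i| .$$
The sum $\sum_i|\delta_i-c|$ is least when $c$ is a median. So, with $h=\lfloor m/2\rfloor$ and $h'=m-h$,
$$\min_{c\in\mathbb Z}|X,z^cY|=T_h(X,Y)+T_{h'}(X,Y). \tag{10}$$

### A.3. Projection to an interval

The following is a standard property of modular lattices. Suppose $L_-\subset L_+$, let $A$ be any lattice, and put $X=(A+L_-)\cap L_+$. Then for every $Z$ between $L_-$ and $L_+$,
$$|A,Z|=|A,X|+|X,Z|. \tag{11}$$

To see this, put $A_1=A+L_-$. Then $A_1+Z=A+Z$ and $A_1\cap Z=(A\cap Z)+L_-$. Hence
$$|A,Z|-|A_1,Z|=\ell\big(L_-/(A\cap L_-)\big),$$
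which is independent of $Z$. Dually, $|A_1,Z|-|X,Z|$ is independent of $Z$. Taking $Z=X$ identifies the sum of these two constants as $|A,X|$.

## References

1. W. Balser, *Meromorphic transformation to Birkhoff standard form in dimension three*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989), 233–246.
2. G. D. Birkhoff, *Equivalent singular points of ordinary linear differential equations*, Math. Ann. 74 (1913), 134–139.
3. A. A. Bolibruch, *On analytic transformation to Birkhoff standard form*, Proc. Steklov Inst. Math. 203 (1994).
4. A. A. Bolibruch, S. Malek and C. Mitschi, *On the generalized Riemann–Hilbert problem with irregular singularities*, Expo. Math. 24 (2006), arXiv:math/0410483.
5. R. R. Gontsov and I. V. Vyugin, *Some addition to the generalized Riemann–Hilbert problem*, arXiv:0804.0609.
6. K. Joshi and C. Pauly, *Hitchin–Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves*, Adv. Math. 274 (2015), 39–75.
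7. W. Jurkat, D. A. Lutz and A. Peyerimhoff, *Birkhoff invariants and effective calculations for meromorphic linear differential equations I*, J. Math. Anal. Appl. 53 (1976), 438–470.
8. P. Masani, *On a result of G. D. Birkhoff on linear differential systems*, Proc. Amer. Math. Soc. 10 (1959), 696–698.
9. M. van der Put and M. F. Singer, *Galois theory of linear differential equations*, Springer, 2003.
10. H. H. Rosenbrock, *State-space and multivariable theory*, Nelson, 1970.
11. G. Segal and G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985), 5–65.
12. H. L. Turrittin, *Reduction of ordinary differential equations to the Birkhoff canonical form*, Trans. Amer. Math. Soc. 107 (1963), 485–507.
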